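\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rsp}{R_{\mathrm{sp}}}
\newcommand{\Rind}{R_{\mathrm{ind}}}

\begin{document}

\title{\textbf{Optimal Resistance to Misinformation\\ in Social Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We determine how well a society can aggregate information when part of what its members hear is misinformation. Agents meet in pairs along an arbitrary weighted network, and forceful agents may replace an expected fraction $\varphi$ of the messages by anything they like. We ask for the smallest average error that any updating rule, Bayesian or not, can guarantee. When initial beliefs are arbitrary but differ by at most one, this error is exactly the concave envelope of the cut profile of the network. On every network it is attained, in the limit of small steps, by a naive rule: average with your partner, but cap the step and let past steps fade. When initial beliefs are independent signals, the optimal error is governed by the cost of breaking the network into small groups. The same rule is then optimal on every network up to a factor logarithmic in the error. In both cases we obtain a necessary and sufficient condition for a large society to withstand misinformation, and the naive rule succeeds whenever any rule does.

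\section{Introduction}

People depend on one another for most of what they believe, and the conversations that pool scattered knowledge also carry falsehoods. A person who ignores others cannot be manipulated, but she learns nothing. A society in which everyone averages opinions can be led anywhere by one persistent source. Acemoglu, Ozdaglar and ParandehGheibi \cite{AOP} modeled this conflict through pairwise meetings in which some agents are \emph{forceful}. They bounded the bias of the expected consensus in terms of the spectral gap and the cuts of the network. The updating rule is fixed in their analysis. They ended by asking which networks are more robust to misinformation, and which simple rules would let agents avoid it.

This paper answers both questions by comparing one simple rule with all possible rules. We keep the meeting process of \cite{AOP} and give forceful agents much more power. They may replace messages at will, anywhere in the network and with full knowledge of the past, as long as the expected fraction of replaced messages is at most $\varphi$. We measure misinformation by the average distance between realized beliefs and the true state.

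The simple rule, which we call \emph{guarded averaging}, changes pairwise averaging in two ways. No meeting moves a belief by more than a cap $\tau$, and between meetings each belief drifts back toward its initial value at a rate $\eta$. An agent needs to remember only her initial and current beliefs. She need not know the network or even recognize her partners.

We obtain three sets of results. The first is an exact solution when initial beliefs are arbitrary but differ by at most one. Let $\mu(S)$ be the share of the population in a set $S$, and let $Q(S)$ be the share of meetings between $S$ and its complement. On every network, the smallest error that any rule can guarantee is
\[
\max\big\{\E[\,2\mu(S)\mu(S^c)\,]\ :\ S \text{ a random set of agents with } \E\,Q(S)\le 2\varphi\big\}.
\]
Guarded averaging attains this value as its steps become small (Theorem \ref{thm:exact}). Unlimited memory, unlimited messages and knowledge of the network therefore bring no improvement in the guarantee, not even by a constant factor.

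The second set of results concerns independent signals, the usual setting for the wisdom of crowds. An isolated group $C$ can then reach accuracy $|C|^{-1/2}$ by itself, so what matters is the cost of breaking society into small groups. We show that this cost determines the optimal error $R$ up to a factor $O(\log(e/R))$, and that guarded averaging has error $O(R\log(e/R))$ on every network (Theorem \ref{thm:ind}). The constants do not depend on the size, degrees or weights of the network. The main step is an estimate on the transport of independent noise through an arbitrary weighted graph (Theorem \ref{thm:transport}).

The third set of results identifies the robust networks (Corollaries \ref{cor:sp} and \ref{cor:ind}). With arbitrary initial beliefs, a large society is robust exactly when every balanced cut carries a share of meetings much larger than $\varphi$. With independent signals, it is robust exactly when the same holds for every way of confining a positive share of agents to groups of bounded size. In particular, every connected network of bounded degree then withstands any vanishing fraction of misinformation.

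Our work belongs to the literature on naive learning that follows DeGroot \cite{degroot} and Golub and Jackson \cite{GJ}. The effects of stubborn agents and of strategic manipulation on given learning rules are studied in \cite{ACFO,MOS}. The closest paper in aim is by Amir, Arieli, Ashkenazi-Golan and Peretz \cite{AAAP}. They show that a rounded DeGroot rule learns approximately from independent signals despite a bounded number of adversarial agents, on networks of bounded degree and subexponential growth. We allow all networks and a positive fraction of misinformation, and we prove optimality. Their rule, unlike ours, does not use memory of the initial belief.

The ingredients of guarded averaging are known. The pull toward the initial belief is due to Friedkin and Johnsen \cite{FJ}, and capped steps are standard in robust gossip \cite{HKJ,GDH1,GDH2}. The combination is a pairwise, constant-step version of the total variation algorithm of Ben-Ameur, Bianchi and Jakubowicz \cite{BBJ}; see also \cite{PLL}. They give a cut condition for exact consensus and show that stubborn agents have bounded influence. What is new here is the optimality of such a rule among all rules, network by network. The guarantees of \cite{GDH2}, for comparison, require the adversarial weight in every neighborhood to be small relative to the algebraic connectivity. Haeupler, Kaufmann, Ravi and Schaller \cite{HKRS} treat a corrupted fraction $\beta$ in synchronous rounds on the complete graph. Their much faster algorithm computes the mean to accuracy $O(\beta^{2/5})$, and they raise the question of asynchronous meetings and general graphs. Almost-everywhere agreement \cite{DPPU,CGO} and noise-tolerant simulation of protocols \cite{HS} are related problems with different objectives.

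Our exact lower bound randomizes the covering argument of Fischer, Lynch and Merritt \cite{FLM}. The comparison of $\sqrt{|S|}$ with the boundary of $S$ in Section \ref{sec:ind} goes back to Imry and Ma \cite{IM}. The proof of Theorem \ref{thm:transport} adapts Nash's method for heat kernels \cite{nash}. It also draws on the use of Laplacian flows in total variation denoising \cite{HR} and on the idea of reweighting electrical flows to control congestion \cite{CKMST}.

Section \ref{sec:model} sets up the model, and Section \ref{sec:conv} bounds the error of guarded averaging at all times. Section \ref{sec:global} solves the case of arbitrary initial beliefs. Section \ref{sec:ind} treats independent signals, and Section \ref{sec:concl} concludes. Two lemmas on weighted graphs are proved in the appendices.

\medskip
\noindent\textbf{Notation and Terminology:} We write $x'$ for the transpose of $x$, $\one$ for the vector of ones, and $u_+=\max\{u,0\}$. Logarithms are natural. Given nonnegative edge weights $c$, we write $c(\partial S)$ for the total weight of the edges with exactly one end in $S$, and
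\[
\TV_c(f)=\sum_{\{i,j\}}c_{ij}|f_i-f_j|=\int_{-\infty}^{\infty}c(\partial\{f>u\})\,du .
\]
A random variable $\xi$ is \emph{$\sigma$-subgaussian} if $\E e^{a\xi}\le e^{a^2\sigma^2/2}$ for all real $a$. It then has mean zero and variance at most $\sigma^2$, and $\Pr(|\xi|>u)\le 2e^{-u^2/2\sigma^2}$.

\section{Belief Evolution}\label{sec:model}

\subsection{Agents, Rules and Environments}

The set of agents is $\N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ has an initial belief $s_i\in\mathbb{R}$ about a state $\theta\in\mathbb{R}$. She has her own Poisson clock of rate one, and when it rings she meets agent $j\ne i$ with probability $p_{ij}$. The pair $\{i,j\}$ thus meets at rate $w_{ij}=p_{ij}+p_{ji}$, and these rates sum to $n$. We call $(\N,w)$ the \emph{network}. It need not be connected. For $S\subseteq\N$ let
\[
\mu(S)=|S|/n,\qquad Q(S)=w(\partial S)/n .
\]
At a meeting the two agents simultaneously send each other a message, so $2n$ messages are sent per unit of time on average.

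\begin{definition}
A \emph{rule} specifies the messages of each agent $i$ and her belief $x_i(t)$ at each time $t$. These are arbitrary measurable functions of the time, of $s_i$, of the messages she has received, of the times and participants of all meetings so far, and of a random seed. The rule may depend on the network and on $\varphi$, and messages may be of any size.
\end{definition}

\begin{definition}
An \emph{environment} consists of a joint distribution of $(\theta,s)$ and a strategy for the forceful agents, who may replace any message by any other. The strategy may be random. It may depend on the rule, on $(\theta,s)$, on the seed, and on all meetings and messages up to and including the present one. It does not anticipate future meetings.
\end{definition}

The extent of misinformation at time $t$ is
\[
\err(t)=\frac1n\sum_{i\in\N}\E\,|x_i(t)-\theta| .
\]

\subsection{Assumptions}

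Let $N(t)$ be the number of messages replaced up to time $t$, and fix $\varphi\in(0,1)$. The following assumption is in force throughout.

\begin{assumption}[Influence Budget]\label{as:budget}
$\E[N(t)-N(u)]\le 2n\varphi\,(t-u)$ for all $0\le u\le t$.
\end{assumption}

In \cite{AOP}, agent $j$ influences $i$ with probability $\alpha_{ij}$ when $i$ meets $j$. The outcome of such a meeting is what averaging produces after both messages are suitably replaced. The corresponding budget is $\varphi=\frac1n\sum_{i,j}p_{ij}\alpha_{ij}$, the average influence that appears in the bounds of that paper. Assumption \ref{as:budget} also covers agents who ignore the rule altogether, such as stubborn agents and bots, if together they send at most a fraction $\varphi$ of the messages. We assign them fictitious beliefs that follow the rule and count all their messages as replaced.

We study two alternative assumptions on initial beliefs. Each fixes the unit of measurement.

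\begin{assumption}[Bounded Spread]\label{as:sp}
Almost surely, $\max_i s_i-\min_i s_i\le1$ and $\theta=\frac1n\sum_i s_i$.
\end{assumption}

\begin{assumption}[Independent Signals]\label{as:ind}
$s_i=\theta+\xi_i$, where the $\xi_i$ are $1$-subgaussian and $\theta,\xi_1,\dots,\xi_n$ are independent.
\end{assumption}

The first allows initial beliefs to be aligned with the network in any way, as they are under homophily. The \emph{optimal error} is
\[
\inf_{\text{rules}}\ \sup_{\text{environments}}\ \limsup_{t\to\infty}\ \err(t).
\]
We denote it by $\Rsp(\varphi)$ under Assumption \ref{as:sp} and by $\Rind(\varphi)$ under Assumption \ref{as:ind}.

\subsection{Guarded Averaging}

\begin{definition}
\emph{Guarded averaging} has a trust parameter $\lambda\ge0$ and a fading rate $\eta>0$, and its cap is $\tau=\lambda\eta$. Agent $i$ starts from $x_i(0)=s_i$ and always reports her current belief. On receiving a message $y$, she updates
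\[
x_i\ \leftarrow\ x_i+\max\Big\{-\tau,\ \min\Big\{\tau,\ \frac{y-x_i}{2}\Big\}\Big\}.
\]
Between meetings, $\dot x_i=\eta\,(s_i-x_i)$.
\end{definition}

Removing the cap and the fading gives back the averaging rule of \cite{AOP}. Our analysis rests on the following quantity, defined for edge weights $c$ and a vector $v$ indexed by the vertices:
\begin{equation}\label{eq:Gamma}
\Gamma_c(v)=\max_{\|f\|_\infty\le1}\big\{f'v-\TV_c(f)\big\}.
\end{equation}
It is nonnegative, nonincreasing in $c$, and at most $\|v\|_1$. One may think of $v$ as a vector of surpluses and deficits. Then $\Gamma_c(v)$ is the imbalance that remains after the best transport along edges of capacities $c$.

\section{Convergence}\label{sec:conv}

Beliefs need not converge when forceful agents keep changing their messages. Their error nevertheless falls below an explicit level, at a rate that does not depend on the network.

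\begin{theorem}\label{thm:dyn}
Under guarded averaging, in any environment with $\err(0)<\infty$ and for all $t\ge0$,
\begin{equation}\label{eq:dyn}
\err(t)\le \frac1n\,\E\,\Gamma_{\lambda w}(s-\theta\one)+4\lambda\varphi+\lambda\sqrt{2\eta}+e^{-\eta t}\,\err(0).
\end{equation}
\end{theorem}

\begin{proof}
If $\lambda=0$, beliefs never move and the first term equals $\err(0)$. Let $\lambda>0$ and $b=\sqrt{2\lambda\tau}$. Define $\Psi(u)=u^2/2b$ for $|u|\le b$ and $\Psi(u)=|u|-b/2$ otherwise. Its derivative $\psi$ is nondecreasing, bounded by $1$ in absolute value and $(1/b)$-Lipschitz. Moreover $|u|-b/2\le\Psi(u)\le u\psi(u)\le|u|$. Put
\[
V=\sum_i\Psi(x_i-\theta),\qquad f_i=\psi(x_i-\theta).
\]
Between meetings,
\begin{equation}\label{eq:drift}
\dot V=\eta\sum_i f_i(s_i-x_i)\le\eta\, f'(s-\theta\one)-\eta V .
\end{equation}

Consider a meeting of $i$ and $j$ with $x_i\le x_j$, so that $f_i\le f_j$. If neither message is replaced, the two beliefs move toward each other by $a=\min\{\tau,(x_j-x_i)/2\}$. The Lipschitz bound on $\psi$ gives
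\[
\Delta V\le-a(f_j-f_i)+\frac{a^2}{b}=-\tau(f_j-f_i)+(\tau-a)(f_j-f_i)+\frac{a^2}b .
\]
If $a<\tau$, then $f_j-f_i\le 2a/b$. So in all cases the last two terms sum to at most $(2a\tau-a^2)/b\le\tau^2/b$. Replacing a message changes the recipient's new belief by at most $2\tau$, and hence changes $V$ by at most $2\tau$. At every meeting, therefore,
\begin{equation}\label{eq:jump}
\Delta V\le-\tau|f_i-f_j|+\frac{\tau^2}{b}+2\tau\,\Delta N ,
\end{equation}
where $f$ is evaluated just before the meeting.

Now write $e^{\eta t}V(t)-V(0)$ as the integral of its derivative plus the sum of its jumps, and take expectations. The first two terms in (\ref{eq:jump}) are bounded and predictable, so the meetings of $\{i,j\}$ may be replaced by their intensity $w_{ij}\,du$. The third term is controlled by Assumption \ref{as:budget}. Using $\tau=\lambda\eta$, we obtain
\[
e^{\eta t}\,\E V(t)-\E V(0)\le\int_0^t\eta e^{\eta u}\Big(\E\big[f(u)'(s-\theta\one)-\TV_{\lambda w}(f(u))\big]+\frac{n\lambda\tau}{b}+4n\lambda\varphi\Big)du .
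\]
The expression in square brackets is at most $\Gamma_{\lambda w}(s-\theta\one)$. Hence
\[
\frac{\E V(t)}n\le e^{-\eta t}\err(0)+\frac1n\E\,\Gamma_{\lambda w}(s-\theta\one)+\frac{\lambda\tau}b+4\lambda\varphi .
\]
Finally, $\err(t)\le\E V(t)/n+b/2$, and $\lambda\tau/b+b/2=\lambda\sqrt{2\eta}$.
\end{proof}

The first term of (\ref{eq:dyn}) is the information lost through limited trust, and the second is the damage done by forceful agents. Raising $\lambda$ reduces the first and increases the second. The third term comes from the random order of meetings and vanishes as the steps become small. We now show that no rule strikes a better balance.

\section{Exact Limits on Misinformation}\label{sec:global}

\subsection{Preliminary Results}

\begin{definition}
The \emph{cut envelope} of the network is
\[
F(\varphi)=\max\big\{\E[\,2\mu(S)\mu(S^c)\,]:\ \E\,Q(S)\le2\varphi\big\},
\]
where the maximum is over all probability distributions of a set $S\subseteq\N$.
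\end{definition}

\begin{lemma}\label{lem:dual}
Let $G(\lambda)=\max_{S\subseteq\N}\{2\mu(S)\mu(S^c)-2\lambda Q(S)\}$.
\begin{itemize}
\item[(a)] $F(\varphi)=\min_{\lambda\ge0}\{G(\lambda)+4\lambda\varphi\}$.
\item[(b)] Under Assumption \ref{as:sp}, $\Gamma_{\lambda w}(s-\theta\one)\le nG(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is duality for the finite linear program that defines $F$, with multiplier $2\lambda$ on its constraint. For (b), let $v=s-\theta\one$, so that $\one'v=0$. If $\|f\|_\infty\le1$ and $S_u=\{f>u\}$, then
\[
f'v-\TV_{\lambda w}(f)=\int_{-1}^1\Big(\sum_{i\in S_u}v_i-\lambda w(\partial S_u)\Big)du .
\]
For a nonempty proper set $S$, the sum $\sum_{i\in S}v_i$ equals $n\mu(S)\mu(S^c)$ times the difference between the averages of $s$ on $S$ and on $S^c$. That difference is at most $1$. So the integrand is at most $nG(\lambda)/2$.
\end{proof}

\subsection{Main Results}

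We begin with the lower bound. The idea is that forceful agents who control half the messages across a cut can leave each side unable to tell whether the other side lies above it or below it.

\begin{theorem}\label{thm:lower}
For every rule and every integer $M\ge1$, there is an environment satisfying Assumptions \ref{as:budget} and \ref{as:sp} in which $\err(t)\ge\frac{M}{M+1}F(\varphi)$ for all $t$.
\end{theorem}

\begin{proof}
Fix a nonempty proper set $S$. For $m\in\mathbb{Z}$, let $S_m=S$ if $m$ is even and $S_m=S^c$ if $m$ is odd. We build an auxiliary society whose \emph{layer} $m$ contains a copy $(i,m)$ of each agent $i\in S_m$. This copy has initial belief $m$ and follows the rule for agent $i$, using the real meeting schedule and seed. Messages are exchanged as follows.
\begin{itemize}
\item When $i$ and $j$ on the same side of the cut meet, $(i,m)$ is paired with $(j,m)$ in every layer that contains them.
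\item When $i\in S$ and $j\in S^c$ meet, a fresh fair sign $z\in\{-1,1\}$ is drawn, and $(i,m)$ is paired with $(j,m+z)$ for every even $m$.
\end{itemize}
Each copy of a participant has exactly one partner, so the evolution is well defined. Let $x_{i,m}(t)$ be the belief of $(i,m)$.

In \emph{world} $m$, the real initial beliefs are $m$ on $S_m$ and $m+1$ on $S_{m+1}$. Assumption \ref{as:sp} holds, with state $\theta_m=m+\mu(S_{m+1})$. The forceful agents simulate the auxiliary society. They deliver to each real agent the message received by her copy in layer $m$ or $m+1$. By induction over meetings, each real agent has the same history as that copy.

Messages need to be replaced only at a meeting across the cut at which layers $m$ and $m+1$ are not paired with each other. This happens with probability $1/2$ and affects two messages. So messages are replaced at rate at most $nQ(S)$.

Layer $m$ is part of the real society both in world $m-1$ and in world $m$. Since $\theta_m-\theta_{m-1}=2\mu(S_m^c)$, the triangle inequality gives
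\[
\frac1n\sum_{i\in S_m}\big(|x_{i,m}(t)-\theta_{m-1}|+|x_{i,m}(t)-\theta_m|\big)\ge2\mu(S)\mu(S^c).
\]
Sum over $m=1,\dots,M$ and take expectations. The errors in worlds $0,\dots,M$ add up to at least $2M\mu(S)\mu(S^c)$.

Now draw $S$ from a distribution that attains $F(\varphi)$, and draw the world uniformly from $\{0,\dots,M\}$. If $S$ is empty or equal to $\N$, set $s=0$ and replace nothing. The expected rate of replacement is at most $n\E Q(S)\le2n\varphi$, and the error is at least $\frac M{M+1}F(\varphi)$.
\end{proof}

\begin{theorem}\label{thm:exact}
For every network and every $\varphi\in(0,1)$,
\[
\Rsp(\varphi)=F(\varphi).
\]
Moreover, the following hold in every environment satisfying Assumptions \ref{as:budget} and \ref{as:sp}.
\begin{itemize}
\item[(a)] If $\lambda$ attains the minimum in Lemma \ref{lem:dual}(a), guarded averaging satisfies
\[
\err(t)\le F(\varphi)+\lambda\sqrt{2\eta}+\tfrac12e^{-\eta t}\qquad\text{for all }t\ge0.
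\]
\item[(b)] Let $\delta\in(0,1)$, $\eta=\varphi^2/2$ and $\lambda=\delta/4\varphi$. On every network with $\Rsp(\varphi)\le\delta$, guarded averaging satisfies $\err(t)\le3\delta$ for all $t\ge2\varphi^{-2}\log(1/\delta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:dual}(b) with $\lambda=0$ gives $\err(0)\le1/2$. Part (a) then follows from Theorem \ref{thm:dyn} and Lemma \ref{lem:dual}. Letting $\eta\to0$ gives $\Rsp\le F$, and Theorem \ref{thm:lower} gives $\Rsp\ge F$.

For (b), we claim that $G(\lambda)\le\delta$. If $Q(S)\le2\varphi$, then $2\mu(S)\mu(S^c)\le F(\varphi)\le\delta$. Otherwise, choose $S$ with probability $2\varphi/Q(S)$ and the empty set with the remaining probability. This shows that $2\mu(S)\mu(S^c)\le\delta Q(S)/2\varphi=2\lambda Q(S)$, and the claim follows. The four terms in (\ref{eq:dyn}) are now at most $\delta$, $\delta$, $\delta/4$ and $\delta/2$.
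\end{proof}

In part (b), neither the parameters nor the waiting time depend on the network. Agents who know only $\varphi$ and the accuracy they want reach it, within a factor of three, on every network where it can be guaranteed at all.\footnote{If agents also know that initial beliefs lie in $[0,1]$, the optimal error is between $F(\varphi)/2$ and $F(\varphi)$. For the lower bound, give the layers in the proof of Theorem \ref{thm:lower} the initial beliefs $0,0,1,1,0,0,\dots$. Then $|\theta_m-\theta_{m-1}|=\mu(S_m^c)$.}

For a connected network, let $\rho$ be the minimum of $Q(S)/(\mu(S)\mu(S^c))$ over nonempty proper sets. Up to normalization, this is the minimum normalized cut of \cite{AOP}. Theorem \ref{thm:exact} gives $\Rsp(\varphi)\le4\varphi/\rho$, with equality for all small enough $\varphi$. For larger budgets, the cuts that separate large groups are the ones that matter.

\begin{corollary}\label{cor:sp}
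Consider a sequence of networks with budgets $\varphi_n$, under Assumption \ref{as:sp}. Let $q_n(a)=\min\{Q(S):a\le\mu(S)\le1-a\}$. The following are equivalent.
\begin{itemize}
\item[(i)] Some sequence of rules guarantees a long-run error that tends to zero.
\item[(ii)] Guarded averaging does so, with suitable parameters.
\item[(iii)] $q_n(a)/\varphi_n\to\infty$ for every $a\in(0,1/2)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:exact}, both (i) and (ii) are equivalent to $F(\varphi_n)\to0$. Mixing a minimizing set with the empty set gives the first inequality below, and Markov's inequality gives the second:
\[
2a(1-a)\min\{1,2\varphi_n/q_n(a)\}\le F(\varphi_n)\le2a+\varphi_n/q_n(a).\qedhere
\]
\end{proof}

The exact formula uses the fact that the budget holds in expectation, but the threshold in Corollary \ref{cor:sp} does not. If (iii) fails, then along a subsequence there are balanced sets $S_n$ with $Q(S_n)=O(\varphi_n)$. The proof of Theorem \ref{thm:lower} then defeats every rule using only the fixed links across these cuts.

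\begin{example}[Complete Graphs and Tori]\label{ex:torus}
Let $n$ be even. On any network, a uniformly random half $S$ has $\E Q(S)=n/(2n-2)$, so
\[
\Rsp(\varphi)\ge\min\{1/2,\ 2\varphi(1-1/n)\}.
\]
On the complete graph with uniform meetings, $2\mu(S)\mu(S^c)=(1-1/n)Q(S)$ for all $S$, and equality holds. So no network is more robust.

Next take the $d$-dimensional torus of even side $k\ge4$, with uniform meetings among neighbors. Join two independent uniform agents by a uniformly random shortest path. It has mean length $dk/4$, and by symmetry it uses all edges equally often. Hence $2\mu(S)\mu(S^c)\le(dk/4)Q(S)$, with equality for a half torus. Therefore
\[
\Rsp(\varphi)=\min\{1/2,\ dk\varphi/2\}.
\]
\end{example}

\begin{example}[Both Safeguards Are Needed]
Without fading, the cap only delays the damage. Replacing each message with probability $\varphi$ by a sufficiently high one raises the expected sum of beliefs at the constant rate $2n\varphi\tau$.

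Without the cap, we have a pairwise Friedkin--Johnsen rule, and mean beliefs obey a linear equation. Consider the torus of Example \ref{ex:torus}, and let $\gamma=(1-\cos(2\pi/k))/d$. If $s=0$ and each message is replaced by $1$ with probability $\varphi$, mean beliefs tend to $\varphi/(\eta+\varphi)$. If instead $s_i=\frac12\cos(2\pi i_1/k)$, where $i_1$ is the first coordinate of $i$, and nothing is replaced, they tend to $s\,\eta/(\eta+\gamma)$. In both cases $\theta=0$. Comparing $\eta$ with $\sqrt{\varphi\gamma}$ shows that, for every $\eta$, one of the two long-run errors is at least
\[
\frac14\cdot\frac{\sqrt\varphi}{\sqrt\varphi+\sqrt\gamma}.
\]
For fixed $d$, the linear rule thus fails once $\varphi$ reaches the spectral scale $k^{-2}$. Guarded averaging succeeds up to the cut scale $k^{-1}$.
\end{example}

\section{Independent Signals and Local Connectivity}\label{sec:ind}

With independent signals, cutting society in half does little harm, since each half is well informed. The noise in a fixed group $S$ adds up to about $\sqrt{|S|}$. This suggests that the noise can be averaged away when the boundary of every group has capacity of that order.

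The difficulty is that the maximum in (\ref{eq:Gamma}) is taken after the noise is drawn, and so it ranges over exponentially many groups. We first show that, on any weighted graph, this costs only a logarithm of the desired accuracy.

\subsection{Transport of Independent Noise}

\begin{theorem}\label{thm:transport}
Let $0<\varepsilon\le1/2$ and $\ell=\log(1/\varepsilon)$. Let $c$ be nonnegative edge weights on $m$ vertices such that
\begin{equation}\label{eq:iso}
\sqrt{|S|}\le c(\partial S)+\varepsilon|S|\qquad\text{for every set }S\text{ of vertices}.
\end{equation}
If $\xi_1,\dots,\xi_m$ are independent and $1$-subgaussian, then $\E\,\Gamma_{24\ell c}(\xi)\le10\,\varepsilon m$.
\end{theorem}

\begin{proof}
We route the noise by an electrical flow, with resistances chosen so that the flow on each edge has standard deviation $O(\sqrt\ell\,c_e)$.

Lowering $c$ can only increase $\Gamma$. By Lemma \ref{lem:sparse} in Appendix A, we may therefore assume that
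\begin{equation}\label{eq:total}
\sum_ec_e\le\frac m{4\varepsilon}.
\end{equation}
We keep only the edges with $c_e>0$. There is at least one, by (\ref{eq:iso}) for a single vertex. For $e=\{i,j\}$, let $b_e$ be the vector with entry $1$ at $i$, entry $-1$ at $j$ and zeros elsewhere. For resistances $r_e>0$, put
\[
L=\sum_e r_e^{-1}b_eb_e',\qquad T=\sum_ec_e^2r_e,\qquad Z(t)=\Tr\,e^{-tL}.
\]
Lemma \ref{lem:heat} in Appendix B shows that $Z(t)\le4\varepsilon^2m+36T/t$ for every choice of $r$. We use this bound for $t\ge\varepsilon^2$, and $Z(t)\le m$ for smaller $t$. Since $\int_{\varepsilon^2}^\infty e^{-t}t^{-1}dt\le2\ell+1/e\le3\ell$, we get
\begin{equation}\label{eq:tr1}
\Tr(I+L)^{-1}=\int_0^\infty e^{-t}Z(t)\,dt\le5\varepsilon^2m+108\,\ell T .
\end{equation}
Similarly,
\begin{equation}\label{eq:tr2}
\Tr(I+L)^{-2}=\int_0^\infty te^{-t}Z(t)\,dt\le4\varepsilon^2m+36\,T .
\end{equation}

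\emph{Choice of resistances.} Define $r_0>0$ by $144\,\ell r_0\sum_ec_e^2=\varepsilon^2m$. Let $r$ maximize
\[
\Phi(r)=\Tr(I+L)^{-1}-144\,\ell T
\]
subject to $r_e\ge r_0$ for all $e$. A maximizer exists because the trace is at most $m$ and $T\to\infty$ as $\|r\|_\infty\to\infty$. Comparison with the constant vector $r_0$ gives $\Phi(r)\ge-\varepsilon^2m$. With (\ref{eq:tr1}), this yields $36\,\ell T\le6\varepsilon^2m$. Since $\ell\ge\log2$, we have $36T\le9\varepsilon^2m$, and (\ref{eq:tr2}) gives
\begin{equation}\label{eq:res}
\Tr(I+L)^{-2}\le13\,\varepsilon^2m .
\end{equation}
Let $v_e=r_e^{-1}(I+L)^{-1}b_e$. Differentiation gives $\partial\Phi/\partial r_e=\|v_e\|_2^2-144\,\ell c_e^2$. Increasing $r_e$ is always feasible, so at the maximizer
\begin{equation}\label{eq:var}
\|v_e\|_2^2\le144\,\ell c_e^2\qquad\text{for all }e .
\end{equation}

\emph{The flow.} Let $y=(I+L)^{-1}\xi$ and $J_e=v_e'\xi$. Then $\xi=y+Ly=y+\sum_eJ_eb_e$. If $\|f\|_\infty\le1$, then $|b_e'f|\le2$, and so
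\[
f'\xi-\TV_{24\ell c}(f)\le\|y\|_1+\sum_e\big(|J_e|-24\ell c_e\big)|b_e'f|\le\|y\|_1+2\sum_e\big(|J_e|-24\ell c_e\big)_+ .
\]
By (\ref{eq:res}), $\E\|y\|_1\le(m\,\E\|y\|_2^2)^{1/2}\le4\varepsilon m$. By (\ref{eq:var}), $J_e$ is $\sigma$-subgaussian with $\sigma^2=144\,\ell c_e^2$. Taking $a=24\ell c_e$,
\[
\E(|J_e|-a)_+\le2\int_a^\infty\frac ua\,e^{-u^2/2\sigma^2}du=\frac{2\sigma^2}a\,e^{-a^2/2\sigma^2}=12\,c_e\varepsilon^2 .
\]
By (\ref{eq:total}), $\E\,\Gamma_{24\ell c}(\xi)\le4\varepsilon m+24\varepsilon^2\sum_ec_e\le10\,\varepsilon m$.
\end{proof}

\subsection{Characterization in Terms of Partitions}

For a partition $\Pa$ of $\N$, let $Q(\Pa)$ be the share of meetings between different parts, and let
\[
h(\Pa)=\frac1n\sum_{C\in\Pa}\sqrt{|C|}.
\]
Thus $h(\Pa)$ is the average, over agents, of $|C|^{-1/2}$, where $C$ is the agent's part.

\begin{definition}
The \emph{partition envelope} of the network is
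\[
H(\varphi)=\max\{\E\,h(\Pa):\ \E\,Q(\Pa)\le\varphi\},
\]
where the maximum is over all probability distributions of a partition $\Pa$.
\end{definition}

\begin{theorem}\label{thm:ind}
The following hold for every network and every $\varphi\in(0,1)$.
\begin{itemize}
\item[(a)] $\Rind(\varphi)\ge\sqrt{2/\pi}\,H(\varphi)$.
\item[(b)] Let $H(\varphi)\le\delta\le1/2$, $\eta=\varphi^2/2$ and $\lambda=48\,\delta\log(1/\delta)/\varphi$. In every environment satisfying Assumptions \ref{as:budget} and \ref{as:ind}, guarded averaging satisfies
\[
\err(t)\le280\,\delta\log(1/\delta)\qquad\text{for all }t\ge2\varphi^{-2}\log(1/\delta).
\]
\end{itemize}
Consequently, guarded averaging guarantees a long-run error of at most $A\,R\log(e/R)$, where $R=\Rind(\varphi)$ and $A$ is an absolute constant.
\end{theorem}

\begin{proof}
(a) Let $\theta$ be $N(0,M^2)$ and the $\xi_i$ standard normal. Independently, draw $\Pa$ from a distribution that attains $H(\varphi)$. Replace every message between different parts by one fixed message. Assumption \ref{as:budget} holds.

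Under any rule, the belief of an agent in a part $C$ is a function of $(s_j)_{j\in C}$, the schedule, the seed and $\Pa$. Given these, $\theta$ is normal with variance $(|C|+M^{-2})^{-1}$. Her expected error is therefore at least $\sqrt{2/\pi}\,(|C|+M^{-2})^{-1/2}$. Average over agents and over $\Pa$, and let $M\to\infty$.

(b) Let $\lambda_0=\delta/\varphi$, and let $\Pa$ maximize $h(\Pa)-\lambda_0Q(\Pa)$. Comparison with the partition $\{\N\}$ gives $h(\Pa)>\lambda_0Q(\Pa)$. Suppose that $Q(\Pa)>\varphi$. Using $\Pa$ with probability $\varphi/Q(\Pa)$, and $\{\N\}$ otherwise, would give $H(\varphi)>\lambda_0\varphi=\delta$, a contradiction. Hence $Q(\Pa)\le\varphi$, and so
\begin{equation}\label{eq:hP}
h(\Pa)\le H(\varphi)\le\delta .
\end{equation}

Fix $C\in\Pa$, and let $c$ be the restriction of $2\lambda_0w$ to the edges inside $C$. Splitting $C$ into $S$ and $C\setminus S$ does not increase the objective. So for $S\subseteq C$ with $|S|\le|C|/2$,
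\[
\tfrac12c(\partial S)\ge\sqrt{|S|}+\sqrt{|C|-|S|}-\sqrt{|C|}\ge(2-\sqrt2)\sqrt{|S|}\ge\tfrac12\sqrt{|S|}.
\]
For $|S|>|C|/2$ we have $\sqrt{|S|}\le\sqrt{2/|C|}\,|S|$. Thus $c$ satisfies (\ref{eq:iso}) on $C$ with
\[
\varepsilon_C=\max\big\{\delta,\sqrt{2/|C|}\big\}.
\]
Inside $C$ we have $\lambda w=24\log(1/\delta)\,c\ge24\log(1/\varepsilon_C)\,c$. If $\varepsilon_C\le1/2$, Theorem \ref{thm:transport} bounds the expectation of $\Gamma_{\lambda w}(\xi)$, computed on $C$ alone, by $10\varepsilon_C|C|$. If $\varepsilon_C>1/2$, the same bound follows from $\Gamma_{\lambda w}(\xi)\le\|\xi\|_1$.

Deleting the edges between parts can only increase $\Gamma$, and it makes $\Gamma$ a sum over parts. By (\ref{eq:hP}), on the whole network,
\[
\frac1n\E\,\Gamma_{\lambda w}(\xi)\le\frac{10}n\sum_{C\in\Pa}\varepsilon_C|C|\le10\big(\delta+\sqrt2\,h(\Pa)\big)\le25\,\delta .
\]
Since $\err(0)\le1$, Theorem \ref{thm:dyn} gives, for the stated times,
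\[
\err(t)\le25\delta+5\lambda\varphi+\delta=26\,\delta+240\,\delta\log(1/\delta)\le280\,\delta\log(1/\delta).
\]

For the last claim, take $\delta=H(\varphi)$ if $H(\varphi)\le1/2$. Otherwise take $\lambda=0$, which gives error at most $1$. Then apply (a) and the fact that $u\log(e/u)$ is increasing on $(0,1]$.
\end{proof}

Some logarithmic factor between $\Rind$ and $H$ is unavoidable, whatever the rule. The reason is that an agent with an unusual signal can be shown a false society that agrees with her. The argument is of the kind used for lower bounds in adaptive estimation \cite{BL}.

\begin{proposition}\label{prop:log}
Let $z>0$ satisfy $\Pr(|N(0,1)|>z)=\varphi$. On every network, $\Rind(\varphi)\ge\varphi z$.
\end{proposition}

\begin{proof}
Let the noise be standard normal, and let $g_a$ be the $N(a,1)$ density, so that $\int\min\{g_0,g_{2z}\}=\varphi$. In the first environment, $\theta=2z$ and nothing is replaced. Write the belief of agent $i$ at time $t$ as $X_i(s_i,U)$, where $U$ collects the other initial beliefs, the schedule and the seed.

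In the second environment, $\theta=0$. Agent $i$ is selected at time zero with probability $\min\{1,g_{2z}(s_i)/g_0(s_i)\}$, which has mean $\varphi$. For each selected $i$, the forceful agents simulate the first environment with her true $s_i$, fresh $N(2z,1)$ beliefs for the others, and the real schedule and seed. They deliver to her the messages she receives in that simulation. Assumption \ref{as:budget} holds. The expected errors of agent $i$ in the two environments sum to at least
\[
\int\min\{g_0(u),g_{2z}(u)\}\ \E\big[\,|X_i(u,U)-2z|+|X_i(u,U)|\,\big]\,du\ge2z\varphi .
\]
An equal mixture of the two environments therefore has error at least $\varphi z$.
\end{proof}

On the complete graph, a partition whose largest part is $C$ has $Q(\Pa)\ge\mu(C^c)$ and $h(\Pa)\le n^{-1/2}+\mu(C^c)$. So $H(\varphi)\le2\varphi$ when $n\ge\varphi^{-2}$, while $z\sim\sqrt{2\log(1/\varphi)}$ as $\varphi\to0$. The ratio $\Rind/H$ can thus be as large as a constant times $\sqrt{\log(1/H)}$.

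The logarithm in Theorem \ref{thm:ind} involves only the error, and not $n$. It therefore has no effect on which societies are robust.

\begin{corollary}\label{cor:ind}
Consider a sequence of networks with budgets $\varphi_n$, under Assumption \ref{as:ind}. Let $q_n(a,k)$ be the minimum of $Q(\Pa)$ over partitions in which at least a fraction $a$ of the agents lie in parts of size at most $k$. The following are equivalent.
\begin{itemize}
\item[(i)] Some sequence of rules guarantees a long-run error that tends to zero.
\item[(ii)] Guarded averaging does so, with suitable parameters.
\item[(iii)] $q_n(a,k)/\varphi_n\to\infty$ for every $a\in(0,1)$ and $k\ge1$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:ind}, both (i) and (ii) are equivalent to $H(\varphi_n)\to0$. As in Corollary \ref{cor:sp},
\[
ak^{-1/2}\min\{1,\varphi_n/q_n(a,k)\}\le H(\varphi_n)\le a+k^{-1/2}+\varphi_n/q_n(a,k).\qedhere
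\]
\end{proof}

\begin{example}[Networks of Bounded Degree]
Take a connected graph with degrees at most $\Delta$, in which each agent meets a uniformly chosen neighbor. Every edge has $w_{ij}\ge2/\Delta$, so a partition has at most $1+n\Delta Q(\Pa)/2$ parts. The Cauchy--Schwarz and Jensen inequalities give
\[
H(\varphi)\le\sqrt{1/n+\Delta\varphi/2}.
\]
For fixed $\Delta$ and $n\to\infty$, guarded averaging therefore learns the state whenever $\varphi_n\to0$, with no condition on growth or expansion. Cutting a cycle into arcs shows that this bound has the right order there.

On a torus of fixed dimension $d\ge2$, a set $S$ with $|S|\le n/2$ has at least a constant times $\sqrt{|S|}$ boundary edges \cite{BoL}. Applying this to all parts but the largest gives $H(\varphi)\le n^{-1/2}+O(\varphi)$. Every network has $H(\varphi)\ge\max\{n^{-1/2},\varphi\}$. So with independent signals a two-dimensional grid is as robust as the complete graph, up to the logarithm, although its spectral gap vanishes.
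\end{example}

\section{Conclusions}\label{sec:concl}

We have compared a naive updating rule with all rules that agents could use against misinformation. With initial beliefs of bounded spread, guarded averaging is exactly optimal on every network, and the optimal error is the cut envelope. With independent signals, it is optimal up to a logarithm of the error, and the cut envelope gives way to the partition envelope. In both cases, the societies that it fails to protect are those that no rule can protect.

Which networks are robust depends on how information is distributed at the outset. If like-minded agents may cluster, a society needs substantial contact across every large division. If signals are independent, it only needs to be costly to isolate small groups.

Several questions remain. We do not know the optimal error for independent signals up to a constant factor. The logarithms in planar matching problems \cite{LS} suggest that guarded averaging loses more than a constant on the two-dimensional grid. We have not optimized the waiting time, which is of order $\varphi^{-2}\log(1/\delta)$ in Theorems \ref{thm:exact}(b) and \ref{thm:ind}(b). Finally, our guarantees concern the average agent and a scalar state. Individual guarantees and multidimensional beliefs would need further ideas.

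\bigskip
\noindent\textbf{\large Appendix A}

\smallskip
\noindent\textbf{\large Reducing the Total Weight, Section \ref{sec:ind}}

\medskip
The following lemma is in the spirit of sparse connectivity certificates \cite{NI}.

\begin{lemma}\label{lem:sparse}
If $c$ satisfies (\ref{eq:iso}) on $m$ vertices, then there are weights $0\le\tilde c\le c$ that satisfy (\ref{eq:iso}) and have total at most $m/4\varepsilon$.
\end{lemma}

\begin{proof}
Among the weights $0\le\tilde c\le c$ that satisfy (\ref{eq:iso}), choose one of least total. Every edge with $\tilde c_e>0$ lies in the boundary of a set $S_e$ for which (\ref{eq:iso}) is an equality, since otherwise $\tilde c_e$ could be lowered. For this set,
\[
\tilde c(\partial S_e)=\sqrt{|S_e|}-\varepsilon|S_e|\le1/4\varepsilon .
\]
Start with all vertices in one part. As long as some part contains an edge $e$ of positive weight, split that part along $S_e$. Each split separates edges of total weight at most $1/4\varepsilon$. There are at most $m-1$ splits, and at the end every edge of positive weight has been separated.
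\end{proof}

\bigskip
\noindent\textbf{\large Appendix B}

\smallskip
\noindent\textbf{\large A Heat Trace Bound for Arbitrary Resistances, Section \ref{sec:ind}}

\medskip
In the next lemma, the isoperimetric condition concerns the weights $c$, while the Laplacian is built from unrelated resistances $r$.

\begin{lemma}\label{lem:heat}
Let $c$ satisfy (\ref{eq:iso}) on $m$ vertices, and let $r_e>0$ for each edge with $c_e>0$. Define $L$, $T$ and $Z$ as in the proof of Theorem \ref{thm:transport}. Then for all $t>0$,
\[
Z(t)\le\max\{4\varepsilon^2m,\ 36T/t\}.
\]
\end{lemma}

\begin{proof}
The matrix $K=e^{-tL/2}$ is symmetric and nonnegative, its rows sum to one, and its operator norm is one. Let $K_i$ be its $i$th row and $d_i=\|K_i\|_2^2>0$, so that $Z=\sum_id_i$. For each vertex $l$, define a nonnegative function $g_l$ on the vertices by
\[
g_l(i)=K_{il}^2/\sqrt{d_i}.
\]
We bound $\sum_l\|g_l\|_2$ from below and from above.

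\emph{Lower bound.} Let $y_l=\sum_iK_{il}\sqrt{d_i}$. The bound on the norm of $K$ gives $\sum_ly_l^2\le Z$. Note that $K_{il}^2=g_l(i)^{2/3}(K_{il}\sqrt{d_i})^{2/3}$. H\"older's inequality, first over $i$ and then over $l$, gives
\[
Z=\sum_l\sum_iK_{il}^2\le\sum_l\|g_l\|_2^{2/3}\,y_l^{2/3}\le\Big(\sum_l\|g_l\|_2\Big)^{2/3}Z^{1/3}.
\]
Hence
\begin{equation}\label{eq:low}
Z\le\sum_l\|g_l\|_2 .
\end{equation}

\emph{Upper bound.} For any $g\ge0$, Minkowski's inequality and (\ref{eq:iso}) give
\begin{equation}\label{eq:sob}
\|g\|_2\le\int_0^\infty\sqrt{|\{g>u\}|}\,du\le\TV_c(g)+\varepsilon\|g\|_1 .
\end{equation}
For the last term,
\begin{equation}\label{eq:l1}
\sum_l\|g_l\|_1=\sum_i\sqrt{d_i}\le\sqrt{mZ}.
\end{equation}
For the total variation, note that nonzero vectors with $\|u\|_2\ge\|v\|_2$ satisfy
\[
\sum_l\bigg|\frac{u_l^2}{\|u\|_2}-\frac{v_l^2}{\|v\|_2}\bigg|\le\frac{\|u-v\|_2\|u+v\|_2}{\|u\|_2}+\frac{\|v\|_2}{\|u\|_2}\big(\|u\|_2-\|v\|_2\big)\le3\|u-v\|_2 .
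\]
Apply this to the rows of $K$, and then use the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:tv}
\sum_l\TV_c(g_l)\le3\sum_{e=\{i,j\}}c_e\|K_i-K_j\|_2\le3\sqrt T\,\Big(\sum_{e=\{i,j\}}\frac{\|K_i-K_j\|_2^2}{r_e}\Big)^{1/2}.
\end{equation}
The last sum equals $\Tr(KLK)=-\dot Z(t)$.

Combining (\ref{eq:low})--(\ref{eq:tv}), we obtain at all times
\[
Z\le3\sqrt{-T\dot Z}+\varepsilon\sqrt{mZ}.
\]
Suppose that $Z(t)>4\varepsilon^2m$. Since $Z$ is nonincreasing, $\varepsilon\sqrt{mZ}\le Z/2$ throughout $(0,t]$. On this interval $Z^2\le-36T\dot Z$, so the derivative of $1/Z$ is at least $1/36T$. Integration gives $Z(t)\le36T/t$.
\end{proof}

\end{document}
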